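\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak[4]}
\newcommand{\ital}[1]{\bigskip\noindent{\em #1 }\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hspace{.2cm}$\square$\medskip}
\newcommand{\half}{{\mathbb H}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\dwp}{d_{\rm WP}}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\str}{str}

\title{{\bf An elementary proof of Brock's volume estimate\\ for mapping tori}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
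Brock proved that the hyperbolic volume of a pseudo-Anosov mapping torus is
comparable to the Weil-Petersson translation distance of its monodromy, with
constants depending only on the fiber. We give a short proof of both
inequalities. For the lower bound on volume, the Masur-Minsky theory is
replaced by the observation that a vertex of a graph lies within distance one
of at most three vertices of a shortest path.
\end{abstract}

\section{Introduction}

In this paper we compare the volume of a fibered hyperbolic 3-manifold with
Weil-Petersson distance, using only standard facts about hyperbolic surfaces
and 3-manifolds.

Fix a closed oriented surface $S$ of genus $g\ge2$, with mapping class group
$\Mod(S)$ and Teichm\"uller space $\Teich(S)$. If $\psi\in\Mod(S)$ is
pseudo-Anosov, then by Thurston's theorem its mapping torus $T_\psi$ is
hyperbolic. Write $\dwp$ for Weil-Petersson distance, and set
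$$\|\psi\|_{\rm WP}=\inf_{X\in\Teich(S)}\dwp(X,\psi X).$$
We give a new proof of the main theorem of \cite{Br1}.

\begin{theorem}[Brock]\label{main}
There is a constant $K>1$, depending only on $S$, such that every
pseudo-Anosov $\psi\in\Mod(S)$ satisfies
$$\frac1K\|\psi\|_{\rm WP}\le\vol(T_\psi)\le K\|\psi\|_{\rm WP}.$$
\end{theorem}

The lower bound is the harder half, and we know of two earlier routes to it.
Brock's adapts his work on quasi-Fuchsian manifolds \cite{Br2}. Its central
step \cite[Lem.~4.2]{Br2} bounds distance in the pants graph by a number of
curves, and rests on the Masur-Minsky theory of hierarchies \cite{MM}. Aougab,
Taylor and Webb \cite{ATW} made this route effective. The second route, due to
Bridgeman, Brock and Bromberg \cite{BBB}, studies a gradient flow with surgery
for renormalized volume, and reaches mapping tori through the limit theorem of
\cite{BB,KM}.

For the upper bound, Brock builds a triangulated model manifold from a path in
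the pants graph; Agol \cite{Ag} gave a sharper construction using Dehn filling.
Explicit constants were obtained from renormalized volume in \cite{BB,KM}, and
Rudd \cite{Ru} has recently improved them using Perelman's work.

The proof below needs no hierarchies, curve complex geometry, pants graph,
renormalized volume or Ricci flow, and it quotes no result of \cite{Br1,Br2}.
We make no attempt at good constants. In outline:

\begin{itemize}
\item Let $M$ be the infinite cyclic cover of $T_\psi$. To each multicurve $Q$
we attach a set $Z(Q)\subset\Teich(S)$. On a surface in $Z(Q)$, short curves
are short in $M$, and conversely for the curves of $Q$. Flips of triangulations
produce paths in $Z(Q)$.

\item We show that the diameter of $Z(Q)$ is at most linear in the number of
short curves that occur on its surfaces. We cross $Z(Q)$ along a shortest chain
of sets, each close to some $Z(Q\cup\{\beta\})$, and apply induction to each
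set. As the chain is shortest, no curve is counted more than three times. The
Margulis lemma then gives the lower bound.

\item For the upper bound we integrate a primitive of the volume form of $M$
over straightened fundamental cycles of $S$. Up to bounded error, the result is
unchanged by twisting along a pants decomposition, and $\psi^n$ shifts it by
$n\vol(T_\psi)$.
\end{itemize}

Section~\ref{vocabulary} collects the standard facts that we use, and
section~\ref{proof} contains the proof.

\head{Attributions.}
The induction is modeled on the Larman-Barnette bound for the diameter of a
polytope \cite{La,Ba}; see \cite[Sec.~3]{Sa}. Its use in place of hierarchies is
the main point of this paper, and we have not found it in the literature. The
plan of counting short curves on interpolating surfaces is Brock's, and
lemma~\ref{count} is a version of \cite[Lem.~4.8]{Br2}. Interpolation by flips
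follows Canary \cite{Ca}, and families of surfaces realizing a given multicurve
are central in Minsky's work \cite{Mi}. Our upper bound is a shortening of
Brock's. Gromov-Thurston straightening replaces his model manifold and its
spinning, and the final subdivision argument follows \cite[Sec.~3]{Br2}.

\section{Vocabulary}\label{vocabulary}

A quantity is {\em bounded} if it has an upper bound depending only on $S$ and
on any parameters we name. Such bounds never depend on $\psi$.

\head{Curves.}
A {\em curve} is an isotopy class of essential simple closed curves on $S$, and
$i(\cdot,\cdot)$ is geometric intersection number. A {\em multicurve} is a set,
possibly empty, of disjoint curves. The maximal ones are the {\em pants
decompositions}; they have $3g-3$ elements and fall into finitely many
$\Mod(S)$-orbits.

Let $\Tw(P)$ be the group generated by the Dehn twists about the curves of a
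pants decomposition $P$. It has finite index in the stabilizer of $P$. By
Dehn-Thurston coordinates, for each $D$ the pants decompositions $P'$ with
$i(P,P')\le D$ fall into finitely many $\Tw(P)$-orbits.

If $\psi$ is pseudo-Anosov, then $i(\psi^k\beta,\gamma)\to\infty$ as
$|k|\to\infty$ for all curves $\beta,\gamma$ \cite[Exp.~12]{FLP}.

\head{Lengths.}
For $X\in\Teich(S)$, let $\ell_X$ denote hyperbolic length, summed over
components in the case of a multicurve. By Bers's theorem there is a constant
$B=B(S)$ such that each $X$ has a {\em Bers decomposition}, that is, a pants
decomposition $P$ with $\ell_X(P)<B$. By the collar lemma, two curves of length
at most $L$ on $X$ have intersection number bounded in terms of $L$. See
\cite{Bu} for both facts.

The {\em extremal length} $\Ext_X(\gamma)$ is the supremum of
$\ell_\sigma(\gamma)^2/\area(\sigma)$ over conformal metrics $\sigma$ on $X$.
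It is at most the reciprocal of the modulus of any embedded annulus with core
$\gamma$. So if every arc crossing such an annulus has $\sigma$-length at least
$w$, then
\begin{equation}\label{width}
\Ext_X(\gamma)\le\area(\sigma)/w^2.
\end{equation}
Maskit \cite{Ma} proved that
\begin{equation}\label{maskit}
\tfrac1\pi\,\ell_X(\gamma)\le\Ext_X(\gamma)\le
\tfrac12\,\ell_X(\gamma)\,e^{\ell_X(\gamma)/2}.
\end{equation}

\head{The Weil-Petersson metric.}
Distances and diameters in $\Teich(S)$ refer to $\dwp$. We use three properties
of this metric; see \cite[Secs.~1.2, 1.3, 2.3]{Wo}.

\begin{theorem}[Wolpert]\label{wolpert}
\begin{enumerate}
\item[(a)] $\Teich(S)$ is a geodesic metric space satisfying the
${\rm CAT}(0)$ inequality.
\item[(b)] For a pants decomposition $P$, the diameter of
$\{X:\ell_X(P)\le L\}$ is bounded in terms of $L$.
\item[(c)] For a curve $\gamma$, the gradient of $X\mapsto\ell_X(\gamma)$ has
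norm bounded in terms of $L$ on $\{X:\ell_X(\gamma)\le L\}$.
\end{enumerate}
\end{theorem}

Part (b) holds because $X$ lies within $\sqrt{2\pi\ell_X(P)}$ of the unique
point of the completion at which $P$ is pinched. Part (a) gives the familiar
formula
\begin{equation}\label{stable}
\|\psi\|_{\rm WP}=\lim_{n\to\infty}\tfrac1n\,\dwp(X,\psi^nX).
\end{equation}
Indeed, by the triangle inequality the limit exists, is independent of $X$, and
is at most $\|\psi\|_{\rm WP}$. The midpoint $Y$ of $[X,\psi X]$ satisfies
$2\dwp(Y,\psi Y)\le\dwp(X,\psi^2X)$, so
$2\|\psi\|_{\rm WP}\le\|\psi^2\|_{\rm WP}$. Iterating this gives the reverse
inequality.

\head{Straight simplices.}
Let $M\cong S\times\reals$ be the cover of $T_\psi$ associated to the fiber, so
that $\pi_1(S)$ acts on both $\widetilde S$ and $\widetilde M=\half^3$. Each
curve $\gamma$ has a geodesic representative $\gamma^*$ in $M$, of length
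$\ell_M(\gamma)>0$, and $\ell_M(\psi\gamma)=\ell_M(\gamma)$.

Regard $\half^3$ as the hyperboloid in the convex cone of future timelike
vectors of $\reals^{3,1}$. A {\em straight simplex} is an affine map of a
simplex to this cone, followed by radial projection to $\half^3$ (and then, if
we wish, by projection to $M$). Straight triangles have area less than $\pi$.
Straight tetrahedra have volume at most a universal constant $v_3$. Degenerate
simplices are allowed.

\head{Triangulations.}
A {\em triangulation} of a surface is a piecewise smooth identification of it
with finitely many triangles glued affinely along their sides. Loops and
multiple edges are allowed. A {\em flip} identifies two adjacent triangles
affinely with the halves of a square, and exchanges the diagonal for the other
one. Two triangulations of a compact surface, possibly with boundary, that have
the same vertices are related by finitely many flips and an isotopy fixing the
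vertices \cite{Ha}.

Let $\tau$ be a triangulation of $S$. An equivariant map from the lifts of its
vertices to the cone extends affinely over each triangle. This defines a
{\em straight map} $S\to M$, which is homotopic to the inclusion of the fiber.

\section{Proof of the main theorem}\label{proof}

Fix a pseudo-Anosov class $\psi$. We treat the two inequalities of
theorem~\ref{main} in turn.

\ital{The lower bound on volume.}
Put $A=100(g-1)$. For a multicurve $Q$, let $Z(Q)$ be the set of
$X\in\Teich(S)$ such that
\begin{align*}
\ell_M(\gamma)^2&\le A\,\Ext_X(\gamma)&&\text{for every curve }\gamma,\\
\Ext_X(\alpha)&\le A\,\ell_M(\alpha)^2&&\text{for every }\alpha\in Q.
\end{align*}
Then $\psi Z(Q)=Z(\psi Q)$, and $Z(Q')\subset Z(Q)$ whenever $Q\subset Q'$.

\begin{lem}\label{path}
For any pants decompositions $P$ and $P'$, there is a path in $Z(P\cap P')$
from a point of $Z(P)$ to a point of $Z(P')$. In particular, no $Z(Q)$ is
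empty.
\end{lem}

\head{Proof:}
Let $Q=P\cap P'$. Give each $\alpha\in P\cup P'$ a closed collar $R_\alpha$,
viewed as a square $0\le x,y\le1$ with the sides $x=0$ and $x=1$ glued. A
diagonal divides $R_\alpha$ into two triangles, with two vertices in all.
Arrange that the collars of $P$ are disjoint, that those of $P'$ are disjoint,
and that no vertex of one collar lies in another. Let $V$ be the set of all
these vertices, so $|V|\le12(g-1)$. Extend the triangulated collars of $P$, and
those of $P'$, to triangulations $\tau$ and $\tau'$ of $S$ with vertex set $V$.
Each has $2|V|+4(g-1)\le28(g-1)$ triangles.

Lift the square of $R_\alpha$ to $\widetilde S$, and let $a\in\pi_1(S)$ carry
its side $x=0$ to its side $x=1$. Send both corners with $x=0$ to a single
point on the axis of $a$ in $\half^3$. Doing this for each $\alpha$ determines
an equivariant map on the lifts of $V$, and hence a straight map for every
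triangulation with vertex set $V$. If the triangulation contains the two
triangles of $R_\alpha$, then on $R_\alpha$ this map is independent of $y$ and
runs once around $\alpha^*$.

Flips outside the collars of $Q$ transform $\tau$ into a triangulation isotopic
to $\tau'$ rel $V$. We replace $\tau'$ and its collars by this copy, with the
affine coordinates it inherits from the flips. Two triangulations that differ by
a flip have a common subdivision with two more triangles, on which both maps to
the cone are affine. Interpolate linearly between these two maps. Concatenating,
we obtain a path of straight maps $f_t\colon S\to M$, $t\in[0,1]$, from that of
$\tau$ to that of $\tau'$. It is stationary on the collars of $Q$, and each
$f_t$ has area at most $30\pi(g-1)$. Extend it to $t\in[-1,2]$ so that it is
constant on $[-1,0]$ and on $[1,2]$.

Next we give the collars some width. With $g_M$ the metric of $M$, define
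quadratic forms on $S$ by
$$q_t=f_t^*g_M+\sum_{\alpha\in P\cup P'}
c_\alpha(t)\,\frac{dy^2}{\ell_M(\alpha)^2}\bigg|_{R_\alpha}.$$
Here $c_\alpha\equiv1$ for $\alpha\in Q$. For $\alpha\in P\setminus Q$ we take
$c_\alpha(t)=\max(-t,0)$, and for $\alpha\in P'\setminus Q$ we take
$c_\alpha(t)=\max(t-1,0)$. At any time the collars with $c_\alpha(t)\neq0$ are
disjoint, and there are at most $3g-3$ of them. Each is a flat cylinder of
circumference $\ell_M(\alpha)$ and height $\sqrt{c_\alpha(t)}/\ell_M(\alpha)$.
Therefore $\area(q_t)\le(30\pi+3)(g-1)<A$.

There is a continuous path of smooth Riemannian metrics $\sigma_t\ge q_t$ of
area less than $A$. To see this, fix a smooth metric $\sigma$ with
$\sigma\ge q_t$ for all $t$, and note that the $q_t$ are smooth off a fixed
finite graph. Take $\sigma_t=\chi q_t+(1-\chi+\eta)\sigma$, where $\eta>0$ is
small, and the cutoff function $\chi\colon S\to[0,1]$ vanishes near the graph
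and equals $1$ outside a set of small area.

Let $X_t$ be the conformal class of $\sigma_t$. Since $f_t$ is $1$-Lipschitz
for $\sigma_t$, we have $\ell_M(\gamma)^2\le A\Ext_{X_t}(\gamma)$ for every
$\gamma$. When $c_\alpha(t)=1$, inequality (\ref{width}) gives
$\Ext_{X_t}(\alpha)\le A\,\ell_M(\alpha)^2$. So $X_t$ is the required path.
\qed

Call a curve $\gamma$ {\em active} for $Q$ if it equals or crosses some curve
that is disjoint from $Q$ and not in $Q$. A curve active for $Q'\supset Q$ is
active for $Q$. If $Q$ is not maximal, then every pants decomposition $P$
contains a curve active for $Q$, since every curve belongs to $P$ or crosses
it. The usual surgery (as in \cite[Sec.~2]{MM}) lets us enlarge $Q$ by means of
an active curve.

\begin{lem}\label{surgery}
If $\gamma$ is active for $Q$, there is a multicurve $Q_\gamma\supset Q$ with
exactly one more curve such that
$\ell_X(Q_\gamma)\le3\ell_X(Q)+2\ell_X(\gamma)$ for all $X\in\Teich(S)$.
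\end{lem}

\head{Proof:}
If $\gamma$ is disjoint from $Q$, take $Q_\gamma=Q\cup\{\gamma\}$. Otherwise put
$\gamma$ and $Q$ in minimal position and cut $S$ along $Q$. Since $\gamma$ is
active, one of its arcs lies in a piece $Y$ that is not a pair of pants. A
regular neighborhood of this arc and the boundary circles it meets is an
essential pair of pants in $Y$. One of its boundary curves is therefore not
peripheral in $Y$, and we add that curve to $Q$. It runs at most twice along the
arc and at most once along each circle of $\partial Y$. Realizing $\gamma$ and
$Q$ by geodesics on any $X$, we see that its length is at most
$2\ell_X(\gamma)+2\ell_X(Q)$.
\qed

We fix one such $Q_\gamma$ for each pair $(Q,\gamma)$, as in the proof.

\begin{lem}\label{near}
The following hold, with bounds depending only on $S$ and $L$.
\begin{enumerate}
\item[(a)] If $X\in Z(Q)$ and $\ell_M(Q)\le L$, then $\ell_X(Q)$ is bounded.
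\item[(b)] If $X\in Z(\emptyset)$ and $\ell_X(Q)\le L$, then $\ell_M(Q)$ and
$\dwp(X,Z(Q))$ are bounded.
\end{enumerate}
\end{lem}

\head{Proof:}
Both length bounds follow from (\ref{maskit}) and the definition of $Z(Q)$. For
the distance bound, apply lemma~\ref{surgery} repeatedly, using active curves
from a Bers decomposition of $X$. This extends $Q$ to a pants decomposition $P$
with $\ell_X(P)$ bounded. Choose $X'\in Z(P)\subset Z(Q)$. The two length bounds
show that $\ell_M(P)$, and then $\ell_{X'}(P)$, are bounded. So $\dwp(X,X')$ is
bounded by theorem~\ref{wolpert}(b).
\qed

Let $\calC(Q)$ be the set of curves that are active for $Q$ and have length less
than $B$ on some surface in $Z(Q)$. For $\gamma\in\calC(Q)$ define subsets of
$Z(Q)$ by
$$U_\gamma=\{X\in Z(Q):\ell_X(\gamma)<B\},\qquad
W_\gamma=U_\gamma\cup Z(Q_\gamma).$$
Let $G(Q)$ be the graph with vertex set $\calC(Q)$ in which distinct $\beta$ and
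$\gamma$ are adjacent when $W_\beta$ meets $W_\gamma$. Write $N(\gamma)$ for the
set consisting of $\gamma$ and its neighbors.

Suppose that $Q$ is not maximal. By Bers's theorem the relatively open sets
$U_\gamma$ cover $Z(Q)$. It follows that {\em $G(Q)$ is connected}. Indeed,
given vertices $\gamma$ and $\gamma'$, extend $Q_\gamma$ and $Q_{\gamma'}$ to
pants decompositions. Lemma~\ref{path} then gives a path in $Z(Q)$ from
$W_\gamma$ to $W_{\gamma'}$, and this path is covered by a finite chain of sets
$U_\beta$.

The next lemma is the heart of the proof. The cardinalities in it are allowed to
be infinite.

\begin{lem}\label{chain}
For each $L$ there is a constant $c=c(S,L)$ such that the following hold whenever
$\ell_M(Q)\le L$.
\begin{enumerate}
\item[(a)] If $Q$ is not maximal and $\gamma_0,\dots,\gamma_m$ is a shortest
path in $G(Q)$, then
$$\diam\big(W_{\gamma_0}\cup\dots\cup W_{\gamma_m}\big)\le
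c\,\big|N(\gamma_0)\cup\dots\cup N(\gamma_m)\big|.$$
\item[(b)] $\diam Z(Q)\le c\,(1+|\calC(Q)|)$.
\end{enumerate}
\end{lem}

\head{Proof:}
We use downward induction on $|Q|$, for all $L$ at once. If $Q$ is maximal, (b)
follows from lemma~\ref{near}(a) and theorem~\ref{wolpert}(b). If not, then (a)
implies (b), because $G(Q)$ is connected and the $W_\gamma$ cover $Z(Q)$. So it
suffices to prove (a) for $Q$, assuming (b) for larger multicurves.

Let $\gamma\in\calC(Q)$. For every $X$ in the nonempty set $U_\gamma$,
lemmas~\ref{near}(a) and~\ref{surgery} bound $\ell_X(Q_\gamma)$. By
lemma~\ref{near}(b), the length $\ell_M(Q_\gamma)$ is bounded, and $W_\gamma$
lies in a bounded neighborhood of $Z(Q_\gamma)$. The inductive hypothesis now
gives
$$\diam W_\gamma\le c'\,(1+|\calC(Q_\gamma)|),\qquad c'=c'(S,L).$$

We claim that $\calC(Q_\gamma)\subset N(\gamma)$. A curve
$\beta\in\calC(Q_\gamma)$ is active for $Q$, and has length less than $B$ on
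some $X\in Z(Q_\gamma)\subset Z(Q)$. Thus $\beta\in\calC(Q)$ and
$X\in U_\beta\cap W_\gamma$, which proves the claim. Hence
$\diam W_\gamma\le2c'|N(\gamma)|$.

Since the path is shortest, $N(\gamma_j)$ and $N(\gamma_k)$ are disjoint when
$|j-k|>2$. So each vertex lies in at most three of the sets $N(\gamma_j)$.
Consecutive sets $W_{\gamma_j}$ meet, and therefore
$$\diam\bigcup_jW_{\gamma_j}\le\sum_j\diam W_{\gamma_j}
\le2c'\sum_j|N(\gamma_j)|\le6c'\,\Big|\bigcup_jN(\gamma_j)\Big|.$$
This proves (a).
\qed

Volume enters through the following count.

\begin{lem}\label{count}
The number $\kappa$ of $\langle\psi\rangle$-orbits in $\calC(\emptyset)$ is at
most $c_1\vol(T_\psi)$, where $c_1$ depends only on $S$.
\end{lem}

\head{Proof:}
By lemma~\ref{near}(b), the curves of $\calC(\emptyset)$ have length at most
some $L=L(S)$ in $M$. Simple curves are primitive in $\pi_1(S)$, and
$\pi_1(T_\psi)=\pi_1(S)\rtimes_\psi{\mathbb Z}$. So distinct orbits give
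distinct primitive closed geodesics in $T_\psi$.

Let $\epsilon$ be a Margulis constant, and call a point of $T_\psi$ {\em thick}
if no essential loop through it is shorter than $\epsilon$. A primitive closed
geodesic either contains a thick point or is the core of a Margulis tube. In the
second case, a nonzero power of it is represented by a loop of length $\epsilon$
at a thick point on the boundary of the tube. Choose a maximal
$\epsilon$-separated set $E$ of thick points. Then each of our geodesics has a
nonzero power represented by a loop of length at most $L+3\epsilon$ based in
$E$, and this loop determines the geodesic.

Let $b(r)$ be the volume of a ball of radius $r$ in $\half^3$. The balls of
radius $\epsilon/2$ about the points of $E$ are embedded and disjoint, so
$|E|\le\vol(T_\psi)/b(\epsilon/2)$. Their lifts to $\half^3$ are disjoint too,
so each point of $E$ carries at most $b(L+4\epsilon)/b(\epsilon/2)$ homotopy
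classes of loops of length at most $L+3\epsilon$.
\qed

We now take $Q=\emptyset$, so that $Q_\gamma=\{\gamma\}$. The group
$\langle\psi\rangle$ acts on the connected graph $G=G(\emptyset)$, freely on
vertices and with $\kappa$ vertex orbits. By subadditivity, the number
$$\lambda=\lim_{n\to\infty}\tfrac1n\,d_G(\beta,\psi^n\beta)
=\inf_{n\ge1}\tfrac1n\,d_G(\beta,\psi^n\beta)$$
exists, and it is independent of the vertex $\beta$.

We check that $\lambda>0$. Choose orbit representatives
$\beta_1,\dots,\beta_\kappa$, and give $\psi^k\beta_j$ the {\em level} $k$. By
lemma~\ref{near}, each vertex $\gamma$ has bounded length on $W_\gamma$, so
adjacent vertices have bounded intersection number. Since
$i(\psi^k\beta_j,\beta_l)\to\infty$ as $|k|\to\infty$, the levels of adjacent
vertices differ by at most some $r=r(\psi)$. Thus $\lambda\ge1/r$. The size of
$\lambda$ will not matter.

Fix a vertex $\gamma$ and a point $X\in W_\gamma$. Take a shortest path in $G$
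from $\gamma$ to $\psi^n\gamma$; its length is $m=n\lambda+o(n)$. The vertices
within distance one of this path form a set of diameter at most $m+2$. If
$\psi^j\beta$ and $\psi^k\beta$ both belong to that set, then
$|j-k|\lambda\le m+2$. So the set meets each orbit in at most
$1+(m+2)/\lambda=n+o(n)$ vertices. Since $\psi^nX\in W_{\psi^n\gamma}$,
lemma~\ref{chain}(a) gives
$$\dwp(X,\psi^nX)\le c\,\kappa\,(n+o(n)),$$
where $c$ depends only on $S$. Divide by $n$ and let $n\to\infty$. By
(\ref{stable}) and lemma~\ref{count},
\begin{equation}\label{lower}
\|\psi\|_{\rm WP}\le c\,\kappa\le c\,c_1\vol(T_\psi).
\end{equation}

\ital{The upper bound on volume.}
We first record volume by a function on the mapping class group.

\begin{lem}\label{potential}
There is a function $\nu\colon\Mod(S)\to\reals$ such that, for all
$\phi\in\Mod(S)$:
\begin{enumerate}
\item[(a)] $|\nu(\phi s)-\nu(\phi)|$ is bounded in terms of $s$ alone, for
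$s\in\Mod(S)$;
\item[(b)] $|\nu(\phi u)-\nu(\phi)|$ is bounded in terms of $P$ alone, for $P$ a
pants decomposition and $u\in\Tw(P)$;
\item[(c)] $|\nu(\psi^n\phi)-\nu(\phi)|/n\to\vol(T_\psi)$ as $n\to\infty$.
\end{enumerate}
\end{lem}

\head{Proof:}
Since $H^3(M;\reals)=0$, the volume form of $M$ equals $d\theta$ for some
$2$-form $\theta$. Let $F\colon\widetilde S\to\half^3$ be any equivariant
function, not necessarily continuous. Given a singular simplex in $S$, lift it,
apply $F$ to its vertices, and take the straight simplex in $M$ that they span.
This defines a chain map $\str_F$, which takes each fundamental cycle $z$ of $S$
to a cycle in the class of the fiber. Put
$$I_F(z)=\int_{\str_Fz}\theta.$$

Fix such a function $F_0$, a fundamental cycle $z_0$, and a homeomorphism
$h_\phi$ in each mapping class $\phi$. Define $\nu(\phi)=I_{F_0}(h_\phi z_0)$.
For every $F$, every fundamental cycle $z$ and every homeomorphism $h$ in the
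class $\phi$, we claim that
\begin{equation}\label{choices}
|I_F(hz)-\nu(\phi)|\le C(z),
\end{equation}
where $C(z)$ is independent of $F$, $h$, $\phi$ and $\psi$.

Write $z-z_0=\partial e$, and let $|\cdot|$ be the $\ell^1$-norm on chains. We
pass from $\str_F(hz)$ to $\str_{F_0}(h_\phi z_0)$ in three steps, each of which
adds the boundary of a straight $3$-chain. Replacing $F$ by $F_0$ takes a prism
chain of norm at most $3|z|$. Replacing $z$ by $z_0$ takes $\str_{F_0}(he)$.
Replacing $h$ by $h_\phi$ takes the straightened prism chain of a homotopy, of
norm at most $3|z_0|$. So Stokes's theorem gives (\ref{choices}) with
$C(z)=v_3(3|z|+|e|+3|z_0|)$.

(a) By (\ref{choices}), the number $I_{F_0}(h_\phi h_sz_0)$ is within $C(z_0)$
of $\nu(\phi s)$ and within $C(h_sz_0)$ of $\nu(\phi)$.

(b) Choose disjoint closed collars $R_\alpha$ for the curves of $P$. Let $z$ be
the fundamental cycle of a simplicial triangulation in which they are
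subcomplexes. Represent $u$ by a homeomorphism $h$ supported in the collars.
Then $h_\phi hz-h_\phi z$ is a combination of simplices lying in the annuli
$h_\phi(R_\alpha)$. Choose $F$ to send each lift of each of these annuli into
the axis of its stabilizer. Those simplices then straighten into geodesics,
where the $2$-form $\theta$ pulls back to zero. Hence
$I_F(h_\phi hz)=I_F(h_\phi z)$, and (\ref{choices}) gives
$|\nu(\phi u)-\nu(\phi)|\le2C(z)$.

(c) Let $\Psi$ be the generator of the deck group of $M\to T_\psi$ that induces
$\psi$. The form $\Psi^*\theta-\theta$ is closed. By Stokes's theorem on the
region between a fiber and its translate, its integral over the class of the
fiber is $\pm\vol(T_\psi)$. Choose lifts $\widetilde\Psi$ and
$\widetilde h_\psi$ that induce the same automorphism of $\pi_1(S)$. Then
$F=\widetilde\Psi^n\circ F_0\circ\widetilde h_\psi^{-n}$ is equivariant, and
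$\str_F(h_\psi^nh_\phi z_0)=\Psi^n\str_{F_0}(h_\phi z_0)$. It follows that
$$I_F(h_\psi^nh_\phi z_0)=\nu(\phi)\pm n\vol(T_\psi).$$
By (\ref{choices}), the left side is within $C(z_0)$ of $\nu(\psi^n\phi)$.
\qed

By theorem~\ref{wolpert}(c) there is a $\delta=\delta(S)>0$ such that a Bers
decomposition of any surface has length at most $2B$ on every surface within
distance $\delta$ of it. Fix $X\in\Teich(S)$. Divide the geodesic from $X$ to
$\psi^nX$ into segments of length at most $\delta$ by points
$X=X_0,\dots,X_m=\psi^nX$, where $1\le m\le1+\dwp(X,\psi^nX)/\delta$.

Write a Bers decomposition of $X_j$ as $\phi_jP_j$, where $\phi_j\in\Mod(S)$ and
$P_j$ belongs to a fixed finite set of orbit representatives. We may take
$P_m=P_0$ and $\phi_m=\psi^n\phi_0$. By the collar lemma,
$i(P_j,\phi_j^{-1}\phi_{j+1}P_{j+1})$ is bounded. The two finiteness properties
of twist groups from section~\ref{vocabulary} then give
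$$\phi_{j+1}=\phi_j\,u\,s\,u',\qquad u\in\Tw(P_j),\quad u'\in\Tw(P_{j+1}),$$
with $s$ in a finite subset of $\Mod(S)$ that depends only on $S$. By
lemma~\ref{potential}(a) and (b), we have $|\nu(\phi_{j+1})-\nu(\phi_j)|\le c_2$
for some $c_2=c_2(S)$. Summing over $j$,
$$|\nu(\psi^n\phi_0)-\nu(\phi_0)|\le c_2\big(1+\dwp(X,\psi^nX)/\delta\big).$$
Divide by $n$ and let $n\to\infty$. Lemma~\ref{potential}(c) and (\ref{stable})
yield
$$\vol(T_\psi)\le\frac{c_2}{\delta}\,\|\psi\|_{\rm WP}.$$
Together with (\ref{lower}), this proves theorem~\ref{main} with
$K=\max\{2,\ c\,c_1,\ c_2/\delta\}$.
\qed

\end{document}
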